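\documentclass{elsart}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}

\begin{document}

\begin{frontmatter}

\title{Origin of Multifractal Behavior in a Stock-market Index: Distribution-free Results}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Lee, Lee, and Rikvold found that the multifractality of the Korean index KOSPI survives smoothing at long time lags, and they suggested long memory of the volatility as one cause. We prove precise forms of this suggestion. In any record, a local generalized Hurst exponent different from $1/q$ forces large moves to occur next to each other, and we find the best bound on this overlap. Whenever $H_q\ne1/q$, multiscaling is therefore equivalent to a power-law decay of the volatility correlation. For stationary returns with short memory we prove a finite-sample inequality that holds for every distribution of the returns. It implies that the only possible power laws with positive exponents are $H_q=H$ and $H_q=\min(H,1/q)$. No assumption is made on tails or moments, and the distribution may change with the length of the record. We also show that survival under smoothing is not by itself evidence of memory.
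\end{abstract}

\end{frontmatter}

\section{Introduction}

The moments of price changes in many markets grow as powers of the time lag, with a generalized Hurst exponent $H_q$ that depends on the order $q$~\cite{JX19}. Lee, Lee, and Rikvold~\cite{LLR} observed such multifractality in one-minute KOSPI data, on both sides of a crossover near 40~min. Since discontinuities can make a surface multiaffine~\cite{MI02}, they deleted the overnight jumps and smoothed the index with a Gaussian. Neither operation destroyed the long-time multifractality. They proposed, without a derivation, that it comes from intrinsic features of trading such as herding and long memory of the volatility.

The roles of memory and of broad distributions have since been studied mainly with shuffled and other surrogate data~\cite{KZ02,ZH09,DK09,KD25,BD26}. Analytical results exist for special distributions. Stable and truncated L\'evy flights appear bifractal~\cite{CG00,NA00,HS08}, and Zamparo proved this for almost every path of a stable process~\cite{ZA17}. Grahovac {\em et al.} obtained the limit of the sample moments for a fixed process with regularly varying tails and exponentially fast strong mixing~\cite{GJ15}. Kwapie\'n {\em et al.} used moment expansions for independent data, together with simulations, to argue that anything beyond bifractality needs long-range correlations~\cite{KB23}. To our knowledge this principle has not been proved for general distributions. A limit taken at fixed distribution also gives no control over a finite record, in which rare jumps may dominate at every available lag.

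In the opposite direction, the relation between multiscaling exponents and two-point correlations is known for cascade models~\cite{CD87,BD01}. In turbulence it is called a fusion rule~\cite{LP96}. Those derivations assume a model or further scaling hypotheses.

Here we obtain three results. First, the fusion rule for neighboring increments holds in every record, unless $H_q=1/q$ (Theorem~\ref{t1}). Second, short memory permits at most bifractality, whatever the distribution of the returns (Theorems~\ref{t2} and~\ref{t3}). This proves the principle of Ref.~\cite{KB23} for height-height correlation functions. Compared with Ref.~\cite{GJ15}, it needs no tail assumption, allows polynomial mixing rates, and gives explicit bounds for a finite record. Third, independent returns can reproduce both effects of smoothing seen in Ref.~\cite{LLR} (Proposition~\ref{p1}), so the first two results are needed to draw a conclusion about memory.

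\section{Method and Results}

Let $x(0),\dots,x(N)$ be the index and $r_i=x(i)-x(i-1)$ its returns. For $q>0$ the height-height correlation function is
\begin{equation}
F_q(t)=\langle|x(u+t)-x(u)|^q\rangle^{1/q}.
\end{equation}
Unless stated otherwise, $N$ and $t$ are powers of two and the average runs over non-overlapping increments, $u=0,t,\dots,N-t$, as in Refs.~\cite{BD26,ZA17,GJ15}. We assume $F_q(t)>0$ whenever we divide by it. The local exponent and the flatness are
\begin{equation}
z_q(t)=q\log_2\frac{F_q(2t)}{F_q(t)},\qquad
K_q(t)=\left[\frac{F_q(t)}{F_{q/2}(t)}\right]^q\ge1 .
\end{equation}
A power law $F_q(t)\propto t^{H_q}$ has $z_q=qH_q$.

Each increment of lag $2t$ is the sum of two neighboring increments $a$ and $b$ of lag $t$. Averages over these pairs obey
\begin{equation}
\langle|a|^q+|b|^q\rangle=2F_q(t)^q,\qquad
\langle|a+b|^q\rangle=F_q(2t)^q .
\label{pairs}
\end{equation}
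We define the overlap and the volatility correlation by
\begin{equation}
\Omega_q(t)=\frac{\langle\min(|a|,|b|)^q\rangle}{F_q(t)^q},\qquad
C_q(t)=\frac{\langle|a|^{q/2}|b|^{q/2}\rangle}{F_{q/2}(t)^q}.
\end{equation}
The overlap lies in $[0,1]$. The normalization makes $C_q=1$ for ensemble averages of independent, identically distributed increments.

Throughout, $\kappa=1/\max(1,q)$ and $\|v\|=\langle|v|^q\rangle^{\kappa}$. This quantity satisfies the triangle inequality for every $q>0$.

\begin{theorem}\label{t1}
For any record, any $q>0$, and any lag $t\le N/2$, the numbers $z=z_q(t)$ and $w=\Omega_q(t)/2$ satisfy
\begin{equation}
(1-w)^\kappa-w^\kappa\le2^{\kappa(z-1)}\le(1-w)^\kappa+w^\kappa .
\label{sharp}
\end{equation}
Let $\omega_q(z)$ be twice the smallest $w\in[0,1/2]$ allowed by Eq.~(\ref{sharp}). Then $\Omega_q(t)\ge\omega_q(z)$, and this bound is best possible. Moreover,
\begin{equation}
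\omega_q(z)^\kappa\ge\tfrac12\,|2^{\kappa(z-1)}-1|
\label{simple}
\end{equation}
and
\begin{equation}
\omega_q(z)\,K_q(t)\le C_q(t)\le K_q(t).
\label{fusion}
\end{equation}
\end{theorem}

\noindent{\em Proof.}
Put $v_+=\max(|a|,|b|)$ and $v_-=\min(|a|,|b|)$. By Eq.~(\ref{pairs}), $\langle v_-^q\rangle=2wF_q(t)^q$ and $\langle v_+^q\rangle=2(1-w)F_q(t)^q$. In each pair, $|a+b|$ differs from $v_+$ by at most $v_-$. Hence
\[
\|v_+\|-\|v_-\|\le\|a+b\|\le\|v_+\|+\|v_-\| .
\]
Division by $[2F_q(t)^q]^\kappa$ gives Eq.~(\ref{sharp}). Since $1-w^\kappa\le(1-w)^\kappa\le1$, both outer members of Eq.~(\ref{sharp}) are within $2w^\kappa$ of one, which gives Eq.~(\ref{simple}). Averaging $v_-^q\le|ab|^{q/2}\le(|a|^q+|b|^q)/2$ gives Eq.~(\ref{fusion}).

For optimality, first let $q\ge1$ and take the same ratio $v_-/v_+$ in all pairs. Every $w\in[0,1/2]$ arises in this way. Equal signs of $a$ and $b$ give equality on the right of Eq.~(\ref{sharp}), and opposite signs give equality on the left. For $q<1$ the right inequality only says that $z\le1$. The left one is an equality for any mixture of pairs $(A,0)$ and $(B,-B)$, and such mixtures again give every $w$. \hfill$\square$

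For $q\ge1$, the binomial cascade is thus extremal at every lag. The proof uses only Eq.~(\ref{pairs}). It therefore also covers the average over all starting times, with the returns continued periodically, and the ensemble average for stationary returns with finite $q$th moment.

Bounding the norm of a sum through an overlap is an idea of Carbery, developed in Refs.~\cite{CF21,IM20}. For $q\ge2$, Theorem~2.1 of Ivanisvili and Mooney~\cite{IM20} states that the right inequality in Eq.~(\ref{sharp}) also holds with $w=(1-\sqrt{1-\Gamma^2})/2$, where $\Gamma=C_q/K_q$. For $q\ge2$ and $z>1$ this improves the constant in Eq.~(\ref{fusion}):
\begin{equation}
C_q(t)/K_q(t)\ge\sqrt{\omega_q(z)\,[2-\omega_q(z)]}.
\label{IM}
\end{equation}

Suppose now that $F_q$ and $F_{q/2}$ are power laws in a range of lags ending at $T$, and that $H_q\ne1/q$. Then $\omega_q(qH_q)>0$, and for $t\le T/2$ in this range Eq.~(\ref{fusion}) becomes
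\begin{equation}
\omega_q(qH_q)\le
\frac{C_q(t)}{K_q(T)\,(T/t)^{q(H_{q/2}-H_q)}}\le1 .
\label{decay}
\end{equation}
The degree of multiscaling, $q(H_{q/2}-H_q)$, is thus the decay exponent of the volatility correlation. The exception $H_q=1/q$ is necessary, since well-separated jumps on a flat background have $z_q=1$ and $C_q=0$.

The correlation does not depend on the two increments touching. Take either of the translation-invariant averages above, and delay $b$ by a time $g$ in the scaling range. This changes $b$ by a difference of two increments of lag $g$, so $\Omega_q^\kappa$ falls by at most $2(g/t)^{\kappa qH_q}$. If $H_q>0$, Eq.~(\ref{decay}) therefore persists, with a smaller lower constant, across a gap that is a small fixed fraction of $t$.

\subsection{Jumps and short memory}

We next ask whether the overlap required by Theorem~\ref{t1} can arise by chance. Let the returns be strictly stationary. We measure their memory by the strong mixing coefficient
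\[
\alpha(g)=\sup|P(E\cap E')-P(E)P(E')| ,
\]
where $E$ is any event determined by the $r_i$ with $i\le0$, and $E'$ is any event determined by the $r_i$ with $i>g$. This coefficient is nonincreasing and at most $1/4$. It places no restriction on the size or frequency of jumps. Overnight jumps and intraday patterns are accommodated by taking the trading day as the unit of time.

\begin{theorem}\label{t2}
Let $g<t\le N/2$ be powers of two and let $\lambda\ge1$. With probability at least
\begin{equation}
1-2/\lambda-2\left[(N/g)^3\alpha(g)\right]^{1/2},
\label{prob}
\end{equation}
the following holds for all $q>0$ simultaneously:
\begin{equation}
\tfrac12\,|2^{\kappa(z_q(t)-1)}-1|\le\Omega_q(t)^\kappa\le
\left[\frac{\lambda}{K_q(t)}\right]^\kappa
+2\left[\frac{4\lambda^2F_q(g)^q}{F_q(t)^q}\right]^\kappa .
\label{main}
\end{equation}
For independent returns, $\Omega_q(t)K_q(t)\le\lambda$ for all $q>0$ with probability at least $1-1/\lambda$.
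\end{theorem}

No law of large numbers is available here, because a few jumps may dominate every sum. We work instead with the ranks of the increments. The next lemma combines two classical devices, the reverse martingale of $U$-statistics~\cite{BE66} and the discretization of strongly mixing variables~\cite{BR83}.

\begin{lemma}\label{l1}
Let $Z_1,\dots,Z_m$ be identically distributed and nonnegative. Suppose that for each $i$,
$|P(E\cap E')-P(E)P(E')|\le\alpha\le1/4$ whenever $E$ is determined by $Z_1,\dots,Z_{i-1}$ and $E'$ by $Z_i$. Let $\ell\in\{1,2\}$, and let $\mathcal A$ be a fixed nonempty family of $\ell$-element subsets of $\{1,\dots,m\}$. With probability at least $1-1/\lambda-2(m^3\alpha)^{1/2}$, for all $q>0$,
\begin{equation}
\frac1{|\mathcal A|}\sum_{A\in\mathcal A}\min_{i\in A}Z_i^q
\le\lambda\binom m\ell^{-1}\sum_{|A|=\ell}\min_{i\in A}Z_i^q .
\label{rank}
\end{equation}
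\end{lemma}

\noindent{\em Proof.}
Order the indices so that the $Z_i$ do not increase, and let $T_j$ consist of the first $j$ indices. For $\ell\le j\le m$ put
\[
W_j=\binom j\ell^{-1}\,\#\{A\in\mathcal A:A\subset T_j\}.
\]
The number $W_m=|\mathcal A|/\binom m\ell$ is not random. We claim that Eq.~(\ref{rank}) follows from
\begin{equation}
\max_jW_j\le\lambda W_m .
\label{max}
\end{equation}
Indeed, for each $y\ge0$ the set $\{i:Z_i^q>y\}$ is empty or is one of the $T_j$. By Eq.~(\ref{max}), the fraction of members of $\mathcal A$ inside this set is at most $\lambda$ times the fraction of all $\ell$-element sets inside it. Integration over $y$ gives Eq.~(\ref{rank}).

Suppose first that the ordering is uniformly random. Given $T_m,\dots,T_j$, the set $T_{j-1}$ is obtained by deleting a uniformly chosen element of $T_j$. An $\ell$-element subset of $T_j$ survives with probability $(j-\ell)/j=\binom{j-1}\ell/\binom j\ell$. Hence $W_m,W_{m-1},\dots,W_\ell$ is a nonnegative martingale. By Doob's maximal inequality, Eq.~(\ref{max}) fails with probability at most $1/\lambda$.

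To reduce the general case to this one, let $G(y)=P(Z_1>y)$ and $\pi(y)=P(Z_1=y)$. Take uniform variables $\xi_i$ on $(0,1)$, independent of each other and of the $Z$'s. For a positive integer $L$ set
\[
V_i=\left\lceil L\,[G(Z_i)+\xi_i\pi(Z_i)]\right\rceil .
\]
Each $V_i$ is uniform on $\{1,\dots,L\}$, and $V_i<V_j$ implies $Z_i\ge Z_j$.

Let $E$ be determined by $V_1,\dots,V_{i-1}$. Conditioning on the $Z$'s shows that
\[
P(E,\,V_i=v)-P(E)/L=\mathrm{Cov}(\phi,\chi),
\]
where $\phi$ is a function of $Z_1,\dots,Z_{i-1}$, $\chi$ is a function of $Z_i$, and both take values in $[0,1]$. Writing each as an integral of indicators of its level sets gives $|\mathrm{Cov}(\phi,\chi)|\le\alpha$. Sum over $v$ and use induction on $i$. It follows that the probability of any event determined by $V_1,\dots,V_m$ is within $mL\alpha$ of its value for independent uniform $V_i$.

Independent $V_i$ contain a tie with probability at most $m^2/(2L)$, and without ties their ordering is uniform. Thus the actual $V_i$ are distinct, and their increasing order satisfies Eq.~(\ref{max}), except with probability at most
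\[
1/\lambda+m^2/(2L)+mL\alpha .
\]
For $\alpha>0$ take $L=\lceil(m/2\alpha)^{1/2}\rceil$. The last two terms then add up to at most $(2m^3\alpha)^{1/2}+m\alpha\le2(m^3\alpha)^{1/2}$. For $\alpha=0$ let $L\to\infty$. \hfill$\square$

\medskip
\noindent{\em Proof of Theorem~\ref{t2}.}
The first inequality in Eq.~(\ref{main}) is contained in Theorem~\ref{t1}. For the second, let $n=N/t$ and cut the last $g$ steps from each increment. For $i=1,\dots,n$ define
\begin{align*}
a_i&=|x(it)-x(it-t)|,\\
a_i'&=|x(it-g)-x(it-t)|,\\
e_i&=|x(it)-x(it-g)|,
\end{align*}
so that $|a_i-a_i'|\le e_i$. Let $\mathcal N$ be the family of neighboring pairs $\{2i-1,2i\}$, and let $\mathcal P$ be the family of all pairs. For either family $\mathcal A$ write
\[
D_{\mathcal A}(a)=\Bigl[\frac1{|\mathcal A|}\sum_{\{i,j\}\in\mathcal A}\min(a_i,a_j)^q\Bigr]^\kappa .
\]
Cutting changes each minimum by at most $\max(e_i,e_j)$, and in either family all indices occur equally often. The triangle inequality therefore gives
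\begin{equation}
|D_{\mathcal A}(a)-D_{\mathcal A}(a')|\le R,\qquad R=(2\langle e_i^q\rangle)^\kappa .
\label{cut}
\end{equation}
Next, $\min(a_i,a_j)^q\le a_i^{q/2}a_j^{q/2}$. By the Cauchy--Schwarz inequality, the mean of this product over $i\ne j$ is at most $\langle a_i^{q/2}\rangle^2$. Hence
\begin{equation}
D_{\mathcal P}(a)\le F_{q/2}(t)^{\kappa q}.
\label{all}
\end{equation}

We apply Lemma~\ref{l1} twice, with $\alpha=\alpha(g)$. The $a_i'$ are identically distributed and separated by gaps of $g$ returns. With $\ell=2$ the lemma gives
\begin{equation}
D_{\mathcal N}(a')\le\lambda^\kappa D_{\mathcal P}(a').
\label{first}
\end{equation}
The $N/(2g)$ variables $|x(2jg)-x(2jg-g)|$ have the same two properties, and the mean of their $q$th powers is at most $2F_q(g)^q$. Since $2g$ divides $t$, the $e_i$ form a fixed subfamily of them. With $\ell=1$ the lemma gives
\begin{equation}
\langle e_i^q\rangle\le2\lambda F_q(g)^q .
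\label{second}
\end{equation}
Both applications have $m\le N/(2g)$, so both conclusions hold with at least the probability~(\ref{prob}). Equations (\ref{cut})--(\ref{second}) then yield
\[
D_{\mathcal N}(a)\le\lambda^\kappa[D_{\mathcal P}(a)+R]+R
\le[\lambda F_{q/2}(t)^q]^\kappa+2[4\lambda^2F_q(g)^q]^\kappa .
\]
Division by $F_q(t)^{\kappa q}$ proves Eq.~(\ref{main}). For independent returns, apply the lemma directly to the $a_i$ with $\alpha=0$ and use Eq.~(\ref{all}). \hfill$\square$

The two outer members of Eq.~(\ref{main}) can be read from a log-log plot of $F_q(t)$, so the theorem gives tests that need no surrogate data. At a lag chosen in advance, the reciprocal of $\sup_q\omega_q(z_q(t))K_q(t)$ is a conservative $p$-value for independent, identically distributed returns. The theorem also bounds the memory time. If $\alpha(g)\le e^{-g/\tau}$, and Eq.~(\ref{main}) with $\lambda=8$ fails with probability at least $1/2$, then Eq.~(\ref{prob}) requires
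\begin{equation}
\tau\ge\frac{g}{3\ln(4N/g)} .
\end{equation}

We now let $N=2^J\to\infty$ and allow the stationary law of the returns to change with $N$. Fix $0<s_1<s_2<1$ and put $t_s=2^{\lfloor sJ\rfloor}$. Following Ref.~\cite{GJ15}, we consider the rescaled log-log plot. We call a finite, continuous, nonrandom function $f_q$ the limit curve of order $q$ if
\begin{equation}
\frac{\ln F_q(t_s)}{\ln N}\to f_q(s)
\label{limit}
\end{equation}
in probability for every $s\in(s_1,s_2)$.

\begin{theorem}\label{t3}
Assume that $N^3\alpha(\lfloor N^{s_1}\rfloor)\to0$.

(a) Suppose that $f_q$ and $f_{q/2}$ exist. At any $s$ where $f_q(s)>f_{q/2}(s)$ and $f_q$ has a positive derivative, $f_q'(s)=1/q$.

(b) Suppose that $f_q(s)=c_q+H_qs$ with $H_q>0$ for all $0<q<Q$. Then either $H_q$ is independent of $q$, or there is an $H\in(0,\infty]$ such that
\begin{equation}
H_q=\min(H,1/q)\qquad\text{for all }0<q<Q .
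\end{equation}
\end{theorem}

\noindent{\em Proof.}
(a) The right side of Eq.~(\ref{sharp}) is at most $2^{1-\kappa}$, so $z_p\le\max(1,p)$ at every order $p$. Consequently
\[
\frac{\ln F_p(t_s)}{\ln N}-\max(1,1/p)\frac{\lfloor sJ\rfloor}{J}
\]
is nonincreasing in $s$. Monotone functions that converge pointwise to a continuous limit converge uniformly on compact intervals. The same is therefore true, in probability, of Eq.~(\ref{limit}) at the orders $q$ and $q/2$.

Suppose that $h=f_q'(s)>0$ and $\delta=|qh-1|/2>0$. Choose $\eta,c>0$ so small that $[s-\eta,s+\eta]\subset(s_1,s_2)$ and, for all $s'\in[s,s+\eta]$,
\begin{gather*}
\bigl|\,q[f_q(s+\eta)-f_q(s)]/\eta-1\bigr|>\delta,\\
f_q(s')-f_{q/2}(s')>c,\qquad f_q(s')-f_q(s-\eta)>h\eta/2 .
\end{gather*}
Set $g=t_{s-\eta}$. The mean of $z_q(t)$ over the powers of two in $[t_s,t_{s+\eta})$ telescopes, and it converges to $q[f_q(s+\eta)-f_q(s)]/\eta$. With probability tending to one, one of these lags therefore satisfies
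\begin{equation}
|z_q(t)-1|>\delta,\qquad K_q(t)>N^{qc},\qquad
\frac{F_q(g)}{F_q(t)}<N^{-h\eta/2}.
\label{bad}
\end{equation}

Take $\lambda=N^\theta$ with $0<\theta<\min(qc,qh\eta/4)$. There are at most $J$ lags. By Theorem~\ref{t2}, Eq.~(\ref{main}) holds at all of them except with probability at most
\[
2JN^{-\theta}+2Jg^{-3/2}[N^3\alpha(g)]^{1/2},
\]
which tends to zero because $g\ge N^{s_1}$ for large $N$. At a lag satisfying Eq.~(\ref{bad}), however, the left side of Eq.~(\ref{main}) exceeds a positive constant while the right side tends to zero. This contradiction proves (a).

(b) Let $S$ be the set of $q\in(0,Q)$ with $qH_q\ne1$. If $S$ is empty, take $H=\infty$. For $q\in S$, part (a) and $F_{q/2}\le F_q$ give $f_{q/2}=f_q$ throughout the interval. Since $F_p$ is nondecreasing in $p$, we get $f_p=f_q$ for $q/2\le p\le q$. For $p<q/2$, H\"older's inequality gives $F_{q/2}\le F_p^\nu F_q^{1-\nu}$ with some $\nu\in(0,1)$. Hence $f_p\ge f_q$, and again $f_p=f_q$.

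Thus, with $q_*=\sup S$, the exponent $H_p$ has a common value $H$ for $p<q_*$ and equals $1/p$ for $p>q_*$. If $q_*=Q$, we are done. Otherwise, note that $pf_p(s)$ is finite and, by H\"older's inequality, convex in $p$. So $H_p$ is continuous in $p$, which forces $H=1/q_*$. \hfill$\square$

Both forms in (b) occur, for independent Gaussian and stable returns respectively~\cite{GJ15}. For a fixed process, the hypothesis holds as soon as $\alpha(g)=o(g^{-3/s_1})$. We may also move $s_1$ arbitrarily close to $s_2$. Any other spectrum of positive exponents therefore requires either nonstationarity or dependence that reaches, on the logarithmic scale, the top of the scaling range. Herding or nonlinear dynamics with a short memory cannot produce it.

The proofs of these bounds use only that the sizes of two adjacent stretches and of their union obey the triangle inequalities, the size being a fixed function of the returns in the stretch. The bounds of Theorems~\ref{t1}--\ref{t3} thus remain true if the absolute increment is replaced by the high-low range, by $\sum|r_i|$, or by $(\sum r_i^2)^{1/2}$.

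\subsection{Effect of smoothing}

Let the smoothed index be $\tilde x(u)=\sum_v\gamma_vx(u-v)$. The weights are supported on $\sigma$ consecutive integers, add up to one, and obey $0\le\gamma_v\le B/\sigma$ for a constant $B$. A truncated Gaussian is an example. For $g>\sigma$, the mixing coefficient of the smoothed returns is at most $\alpha(g-\sigma)$, so Theorems~\ref{t2} and~\ref{t3} also apply after smoothing.

These theorems concern local slopes. A single slope fitted across a crossover can suggest multiscaling where there is none~\cite{BP00}, and Ref.~\cite{GJ15} gives a one-parameter family of such apparent spectra. The following construction shows that independent returns can imitate a much wider class, and that smoothing does not expose the imitation. We write $\asymp$ for equality up to positive factors independent of $t$, $\sigma$, and $\Lambda$.

\begin{proposition}\label{p1}
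Let $\zeta$ be concave on $[0,\infty)$, with $\zeta(0)=0$ and $\zeta(2)=1$. Fix orders $2=q_1<\dots<q_k$ with $\zeta(q_j)\ge1$. For all integers $\sigma,\Lambda\ge2$ there are bounded, independent, identically distributed returns such that, in the limit $N\to\infty$ and at each of these orders,
\begin{equation}
F_q(\Lambda\sigma)/F_q(\sigma)\asymp\Lambda^{\zeta(q)/q}
\label{fake}
\end{equation}
both before and after smoothing. After smoothing, $F_q(t)/F_q(1)\asymp t$ for $1\le t\le\sigma$.
\end{proposition}

\noindent{\em Proof.}
The function $\psi(q)=q/2-\zeta(q)$ is convex, with $\psi(0)=\psi(2)=0$ and $0\le\psi(q_j)\le q_j/2-1$. Let $qh_j-d_j$ be a supporting line of $\psi$ at $q_j$. Evaluation at $q=0$ shows that $d_j\ge0$. For $j=1,\dots,k$, let the return have size $\Lambda^{h_j}$ with probability $\Lambda^{-d_j}/(k\sigma)$, and let it be zero otherwise. Give it a fair random sign. At the chosen orders,
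\[
\sigma E|r|^q=\frac1k\sum_j\Lambda^{qh_j-d_j}\asymp\Lambda^{\psi(q)} .
\]

Increments of a fixed lag are bounded and have a finite range of dependence, so their time averages converge to expectations. Each increment has the form $\sum_i\beta_ir_i$ with $\beta_i\ge0$. Rosenthal's inequality~\cite{RO70} for independent centered variables states that, for $q\ge2$,
\[
E\Bigl|\sum_i\beta_ir_i\Bigr|^q\asymp
E|r|^q\sum_i\beta_i^q+\Bigl(Er^2\sum_i\beta_i^2\Bigr)^{q/2}.
\]
Before smoothing, $\sum_i\beta_i^p=t$ for every $p\ge1$. After smoothing, $\sum_i\beta_i=t$, each $\beta_i$ is at most $\min(1,Bt/\sigma)$, and at most $t+\sigma$ of them are nonzero. With H\"older's inequality for the lower bound, this gives $\sum_i\beta_i^p\asymp t\min(1,t/\sigma)^{p-1}$. In both cases, for $t\ge\sigma$,
\begin{equation}
F_q(t)^q\asymp(t/\sigma)\Lambda^{\psi(q)}+(t/\sigma)^{q/2}.
\label{broken}
\end{equation}
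This is of order $\Lambda^{\psi(q)}$ at $t=\sigma$ and of order $\Lambda^{q/2}$ at $t=\Lambda\sigma$, which proves Eq.~(\ref{fake}). For $t\le\sigma$, the smoothed series has $F_q(t)^q\asymp(t/\sigma)^q(\Lambda^{\psi(q)}+1)$. \hfill$\square$

These memoryless series show both effects reported in Ref.~\cite{LLR}. Smoothing gives an exponent of one at short lags, and it leaves the $q$-dependent exponents across the long-time range unchanged up to $O(1/\ln\Lambda)$. Only the shape of the curves distinguishes them from a multifractal. By Eq.~(\ref{broken}), the log-log plot has slope $1/q$ where the curves are separated and slope $1/2$ elsewhere, as in Theorem~\ref{t3}(a).

For KOSPI below the crossover, Table~1 of Ref.~\cite{LLR} gives $qH_q=1.46$, $1.92$, and $2.8$ at $q=2$, $4$, and $10$. Isolated jumps would give $qH_q=1$. If the tabulated values are read as local exponents, Eq.~(\ref{IM}) gives $C_2\ge0.37K_2$ and $C_4\ge0.059K_4$. On this reading, large moves cluster even in the regime where smoothing removes the multifractality. The long-time exponents are not tabulated, and we have not analyzed the data, so we do not decide that regime for KOSPI itself.

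\section{Conclusion}

We have shown that multiscaling with $H_q\ne1/q$ is equivalent, in any record, to a power-law decay of the correlation between the sizes of neighboring increments. For stationary returns with short memory, we have bounded the overlap that chance can produce, uniformly over all distributions. Such returns admit no power laws with positive exponents other than the monofractal and bifractal ones. The suggestion of Lee, Lee, and Rikvold that long-time multifractality reflects memory is therefore correct for stationary returns, provided the log-log plots are straight and the spectrum is not bifractal. Survival under smoothing does not replace these conditions.

The results do not identify the economic mechanism behind the memory. Theorems~\ref{t2} and~\ref{t3} are proved for positive orders and non-overlapping increments. Their extension to negative orders, overlapping increments, and detrended fluctuation functions is left open.

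\end{document}
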